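\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\Gal{{\rm Gal}}
\def\GL{{\rm GL}}
\def\Pic{{\rm Pic}}
\def\dv{{\rm div}}
\def\ra{\rightarrow}

\title[Multiples of curves]{Multiples of curves and pencils of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce the theorem of Bogomolov and Tschinkel on curves in abelian
varieties over finite fields from the Riemann--Roch theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $k=\bar{\F}_p$ and let $A$ be an abelian variety over $k$. The group
$A(k)$ is torsion, hence the direct sum of its $\ell$-primary parts
$A(k)\{\ell\}$. A curve $C\subset A$ with Jacobian $J$ {\em generates} $A$
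if the induced homomorphism $J\ra A$ is surjective. We give a short proof
of the following theorem of Bogomolov and Tschinkel \cite{bt}.

\begin{thm}
\label{thm:main}
Let $C\subset A$ be a smooth irreducible projective curve of genus
$\mathsf g\ge 2$ which generates $A$.
\begin{enumerate}
\item Given an integer $n\ge 1$, every $a\in A(k)$ can be written as
$a=m\cdot c$, with $c\in C(k)$ and $m$ a positive integer congruent to $1$
modulo $n$.
\item Every finite set of primes $\mathsf S$ lies in an infinite set of
primes $\Pi$, of positive density, for which the projection
$$
C(k)\ra \bigoplus_{\ell\in\Pi}A(k)\{\ell\}
$$
is surjective.
\end{enumerate}
\end{thm}

The proof in \cite{bt} rests on Deligne's equidistribution theorem, and
Poonen's approach \cite{poonen} on the Weil conjectures for curves. We use
neither, and we need no Chebotarev theorem, class field theory or
irreducibility theorem for the fibers of $C^n\ra J$. The idea is to take a
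pencil of {\em prime} degree on $C$. Its monodromy group contains a full
cycle by Cauchy's theorem, and a comparison of the poles of two zeta
functions shows that this cycle acts on some fiber as an element of the
Galois group.

\section{Pencils of prime degree}
\label{sect:pencil}

In this section curves are smooth, projective and geometrically connected.
The two lemmas hold in any genus.

\begin{lemm}
\label{lemm:fixed}
Let $W$ be a curve over $\F_q$ with a rational point, and $\sigma$ an
$\F_q$-automorphism of $W$ of prime order $r$. Then $\sigma$ fixes
infinitely many closed points of $W$.
\end{lemm}

\begin{proof}
A curve $X$ over $\F_q$ of genus $\gamma$ with a rational point has the same
finite number $h\ge 1$ of divisor classes in each degree. By Riemann--Roch,
a class of degree $d>2\gamma-2$ contains $(q^{d+1-\gamma}-1)/(q-1)$
effective divisors. Hence
$$
Z_X(t)=\prod_{x\text{ closed}}(1-t^{\deg x})^{-1}=\sum_{D\ge 0}t^{\deg D}
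$$
is a rational function with a simple pole at $t=1/q$.

This applies to $W$ and to $V=W/\langle\sigma\rangle$. Over a closed point
of $V$ lies either one closed point, fixed by $\sigma$, or $r$ closed
points, each of the same degree as the point below. If the first case
occurred only finitely often, $Z_W/Z_V^{\,r}$ would be a finite product of
factors $(1-t^d)^{\pm1}$. But it vanishes at $t=1/q$, to order $r-1$.
\end{proof}

\begin{lemm}
\label{lemm:fiber}
Let $C$ be a curve over $\F_q$ and $f\colon C\ra\P^1$ a morphism over $k$
of prime degree $r\neq p$. For infinitely many $c\in C(k)$ there is a
$\tau\in\Gal(k/\F_q)$ such that the fiber of $f$ through $c$ is the divisor
$$
c+\tau c+\cdots+\tau^{r-1}c.
$$
\end{lemm}

\begin{proof}
Since $r\ne p$, the map $f$ is separable. Let
$$
W\stackrel{\pi}{\longrightarrow}C\stackrel{f}{\longrightarrow}\P^1
$$
be its Galois closure over $k$, with group $G\subset\mathfrak S_r$, and let
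$H=\Gal(W/C)$, a subgroup of index $r$. By Cauchy's theorem, $G$ has an
element $\sigma$ of order $r$. The order of $H$ divides $(r-1)!$, so that
$H\cap\langle\sigma\rangle=1$ and $G=H\langle\sigma\rangle$. Thus, for
$w\in W(k)$, the fiber of $f$ through $\pi(w)$ is the set
$$
\pi(Gw)=\{\pi(w),\pi(\sigma w),\ldots,\pi(\sigma^{r-1}w)\}.
$$
For all but finitely many $w$ this fiber is unramified, and the $r$ points
listed are distinct.

We may enlarge $\F_q$ so that $W$, $\pi$, $\sigma$ and a point of $W$ are
defined over it. Closed points of $W$ are Galois orbits in $W(k)$, so
Lemma~\ref{lemm:fixed} gives infinitely many $w$ with $\sigma w=\tau w$ for
some $\tau\in\Gal(k/\F_q)$. Since $\tau$ commutes with $\sigma$ and $\pi$,
we have $\pi(\sigma^iw)=\tau^i\pi(w)$ for all $i$. Put $c=\pi(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (2). For a prime $r>2\mathsf g+1$, $r\neq p$, let $\Pi$ be the
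set of primes $\ell$ such that $r$ does not divide
$$
|\GL_{2\mathsf g}(\F_\ell)|=
\ell^{\mathsf g(2\mathsf g-1)}(\ell-1)(\ell^2-1)\cdots(\ell^{2\mathsf g}-1).
$$
Take $r$ so large that $\mathsf S\subset\Pi$. The set $\Pi$ consists of the
primes $\ell\ne r$ whose order modulo $r$ exceeds $2\mathsf g$. This
condition depends only on $\ell$ modulo $r$ and holds for primitive roots,
so $\Pi$ has positive density by Dirichlet's theorem. It remains to prove:
\begin{itemize}
\item[$(*)$] for every $a\in A(k)$ there is a $c\in C(k)$ such that the
order of $c-a$ has no prime factor in $\Pi$.
\end{itemize}

Choose $\F_q$ over which $A$, $C$ and $a$ are defined. Adding up the points
of a divisor in $A$ gives a homomorphism $\Pic(C_k)\ra A(k)$. In degree $0$
it is the surjection $J(k)\ra A(k)$, so it is surjective in every degree.
Let $D$ be a divisor of degree $r$ with sum $ra$. As $r\ge 2\mathsf g$, the
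linear system $|D|$ has no base points, by Riemann--Roch. Two disjoint
members define a morphism $f\colon C\ra\P^1$ of degree $r$ whose fibers lie
in $|D|$, and therefore have sum $ra$.

Take $c$ and $\tau$ as in Lemma~\ref{lemm:fiber}. Since $\tau a=a$, we get
\begin{equation}
\label{eqn:trace}
(1+\tau+\cdots+\tau^{r-1})(c-a)=0\quad\text{in }A(k).
\end{equation}
Suppose that some $\ell\in\Pi$ divides the order of $c-a$, and let $y$ be a
multiple of $c-a$ of order $\ell$. Then $(1+\tau+\cdots+\tau^{r-1})y=0$, and
applying $\tau-1$ gives $\tau^ry=y$. The $\ell$-torsion of $A(k)$ is an
$\F_\ell$-vector space of dimension at most $2\dim A\le 2\mathsf g$ (also
for $\ell=p$). By the definition of $\Pi$, the order of $\tau$ on this space
is prime to $r$. Hence $\tau y=y$, and so $ry=0$. This is impossible, since
$\ell\neq r$. We have proved $(*)$.

For (1), let $N$ be the product of $n$ and the order of $a$, and let
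$\mathsf S$ be the set of primes dividing $N$. By $(*)$, there is a
$c\in C(k)$ such that the order $e$ of $c-a$ is prime to $N$. Choose
$m\ge 1$ divisible by $e$ and congruent to $1$ modulo $N$. Then $mc=ma=a$.
\end{proof}

\begin{rem}
The set $\Pi$ and the use of a sum of Galois conjugates are taken from
\cite{bt}; such sums already appear in \cite{bt-k3}. In these papers
irreducible cycles are produced in every degree $\ge 2\mathsf g+1$, by
equidistribution or by Chebotarev's theorem. Lemma~\ref{lemm:fiber} gives
less: the degree is prime, and there is no control over $\tau$. Our
observation is that this suffices, and that it requires only
Lemma~\ref{lemm:fixed}. That lemma is classical. It is the usual zeta
function argument that a nontrivial extension of global fields cannot be
split at almost all places, and the computation of the pole goes back to
F.~K.~Schmidt.
\end{rem}

\begin{rem}
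Surjectivity onto a single primary part is due to Anderson and Indik
\cite{ai}, and onto finitely many to Pop and Sa\"{\i}di \cite{ps}. Poonen
\cite{poonen} proved a stronger form of (2), with $\Pi$ of density $1$.
The set constructed above has density at least
$1-\mathsf g(2\mathsf g+1)/(r-1)$, because $x^i=1$ has at most $i$ solutions
modulo $r$.
\end{rem}

\section{Semi-abelian varieties}
\label{sect:semi}

The same lemmas apply in the semi-abelian case, which is treated in
\cite{bt} and, more generally, in \cite{poonen}. Only the choice of the
pencil changes. Let $T$ be a semi-abelian variety over $k$ of dimension $d$,
written additively, and $X\subset T$ an irreducible curve, possibly singular
or not closed.

\begin{thm}
\label{thm:semi}
If $X(k)$ generates the group $T(k)$, then both assertions of
Theorem~\ref{thm:main} hold with $X\subset T$ in place of $C\subset A$.
\end{thm}

\begin{proof}
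Let $\phi\colon C_\circ\ra X$ be the normalization and $C$ the smooth
completion of $C_\circ$, of genus $\mathsf g$. Extend $\phi$ additively to
divisors on $C_\circ$. Since $T(k)$ is torsion, the divisors of degree $0$
map onto a subgroup of finite index. This subgroup is all of $T(k)$, which
is divisible. By Rosenlicht's theorem \cite[Chapter III, Theorem 1]{serre},
there is an effective divisor $\mathfrak m$ with support
$C\setminus C_\circ$ such that $\phi(\dv\,u)=0$ for every nonzero rational
function $u\equiv1\bmod\mathfrak m$.

Define $\Pi$ as before, with $\GL_{2d}$ in place of $\GL_{2\mathsf g}$,
taking the prime $r\neq p$ so large that $r>2d+1$,
$r\ge 2\mathsf g+\deg\mathfrak m$ and $\mathsf S\subset\Pi$. Given
$a\in T(k)$, choose a divisor $D$ of degree $r$ on $C_\circ$ with
$\phi(D)=ra$. Since $H^1(C,\mathcal O(D-\mathfrak m))=0$, there is a nonzero
$u\in H^0(C,\mathcal O(D))$ with $u\equiv 1\bmod \mathfrak m$. Replacing $D$
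by $D+\dv\,u$, we may assume that $D$ is effective.

The system $|D-\mathfrak m|$ has no base points, so it has a member $E$
disjoint from $D$. A function $f$ with divisor $E+\mathfrak m-D$ has degree
$r$ and polar divisor $D$. For $t\in k^*$, the function $1-f/t$ is congruent
to $1$ modulo $\mathfrak m$ and has divisor $f^*(t)-D$. Thus every fiber of
$f$, except the one over $0$, lies in $C_\circ$ and is sent by $\phi$ to
$ra$.

Apply Lemma~\ref{lemm:fiber} over a field of definition of $C$, $T$, $\phi$
and $a$, choosing $c$ with $f(c)\neq0$. We obtain \eqref{eqn:trace} in
$T(k)$, with $\phi(c)$ in place of $c$. The $\ell$-torsion of $T(k)$ has
dimension at most $2d$ over $\F_\ell$, and the rest of the proof of
Theorem~\ref{thm:main} applies unchanged.
\end{proof}

\end{document}
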